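\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\oO}{\overline\Omega}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf\large A short proof of the asymptotic profiles of the basic
reproduction number in a heterogeneous environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Shi determined the limits of the basic reproduction number of a
general compartmental reaction-diffusion epidemic model. For slow diffusion
the limit is the largest local reproduction number, and for fast diffusion it
is the reproduction number of the averaged system. We give a short proof of
both theorems, under weaker hypotheses. The sign of the vector
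$(V-\mu^{-1}F)^{-1}\one$ shows on which side of $\mu$ the reproduction number
of a pair of matrices $F,V$ lies, and three test functions built from this
vector carry the information over to the system with diffusion. No principal
eigenvalue, eigenvector or irreducibility condition is used.

\medskip
\noindent{\bf Keywords}: Basic reproduction number; reaction-diffusion;
cooperative systems; test functions.
\end{abstract}

\section{Introduction}

Whether an infection can invade a population is decided by its basic
reproduction number $R_0$, the expected number of new cases caused by one
case. In an ordinary differential equation model, $R_0=r(V^{-1}F)$, where the
matrix $F$ records new infections and $V$ records all other transitions
\cite{DHM,DW}. When individuals diffuse through a heterogeneous habitat, $R_0$
is the spectral radius of an operator on a function space
\cite{Thieme,WangZhao}. There is then seldom a formula for it, and one asks
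instead for its limits when diffusion is slow or fast.

The model case is a single infected class with diffusion rate $d_I$,
transmission rate $\beta(x)$ and recovery rate $\gamma(x)$. Allen, Bolker, Lou
and Nevai \cite{Allen} deduced from a variational formula that
\[
\lim_{d_I\to0}R_0=\max_{x\in\oO}\frac{\beta(x)}{\gamma(x)},\qquad
\lim_{d_I\to\infty}R_0=\frac{\int_\Omega\beta\,dx}{\int_\Omega\gamma\,dx}.
\]
Magal, Webb and Wu \cite{MWW} found the corresponding limits for several
models with more than one infected class. Chen and Shi \cite{ChenShi} then
treated the general system of Wang and Zhao \cite{WangZhao},
\begin{equation}\label{main}
\begin{cases}
\partial_tu_i=d_i\Delta u_i+\mathcal F_i(x,u)-\mathcal V_i(x,u),
 &x\in\Omega,\ t>0,\ 1\le i\le n,\\
\partial_\nu u_i=0,&x\in\partial\Omega,\ t>0,\ 1\le i\le n.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain with outer normal $\nu$,
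and the $d_i$ are positive constants. New infections enter compartment $i$ at
rate $\mathcal F_i$, and $\mathcal V_i=\mathcal V_i^--\mathcal V_i^+$ is the
outflow less the remaining inflow. The purpose of this paper is to give a
simpler proof of the two theorems of \cite{ChenShi}.

The earlier proofs for \eqref{main} go through eigenvalue problems. For small
diffusion, Chen and Shi enclose $F$ and $V$ between auxiliary matrices, prove
that a principal eigenvalue is strictly monotone in a parameter, and apply the
theorem of Lam and Lou \cite{LamLou} on the limit of that eigenvalue (see also
Dancer \cite{Dancer}). For large diffusion they pass to the limit in
Krein--Rutman eigenfunctions, and identify the limit by a uniqueness
hypothesis. Zhang and Zhao \cite{ZhangZhao} extended both results to
time-periodic and possibly reducible systems. They too reduce the question to
limits of principal eigenvalues. The small diffusion limit is quoted from Bai
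and He \cite{BaiHe}, and the large diffusion limit is proved first for
irreducible systems and then by a decomposition into blocks. In view of
\cite{ZhangZhao}, what we claim as new is the proof, and not the removal of
irreducibility.

Our argument works with $R_0$ directly. For a trial value $\mu$, solve the
linear algebraic system
\[
(V-\mu^{-1}F)\,w=\one,\qquad \one=(1,\dots,1)^T.
\]
All entries of $w$ are positive if $\mu>r(V^{-1}F)$, and some entry is
negative if $\mu<r(V^{-1}F)$. The same test applies with diffusion: a positive
strict supersolution gives $R_0\le\mu$, and a supersolution with a negative
value gives $R_0\ge\mu$. For small diffusion we obtain the two supersolutions
by smoothing $w$ and by cutting it off. For large diffusion one function, $w$
plus a small corrector, gives both bounds. The vector $w$ takes the place of a
Perron eigenvector. It depends continuously on the coefficients and satisfies
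a strict inequality in every component, whether or not the system is
irreducible. As a result we need no Krein--Rutman or Perron--Frobenius
theorem, no limit theorem for eigenvalues, and no compactness estimates
uniform in the diffusion rates.

The individual tools are classical. Lemmas \ref{test} and \ref{matrix} are
forms of the Collatz--Wielandt bounds and of the inverse positivity of
$M$-matrices \cite{BP}; for related criteria see \cite{Sweers,Thieme}, and for
a recent use of such bounds to study $R_0$ under nonlocal dispersal see
\cite{LCW}. Comparison with a global supersolution and a localized subsolution
is the usual approach to small diffusion limits (cf.\ \cite{LamLou,BaiHe}).
Powers of $\epsilon^2-|x|^2$ are standard barriers, used for example in
\cite{BNV}, and the corrector is the perturbed test function familiar from
homogenization \cite{Evans}.

We use the following notation. The space $X=C(\oO,\R^m)$ and $\R^m$ carry the
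maximum norm. Inequalities are understood entry by entry and at each point of
$\oO$. We write $\phi\gg0$ if every component is strictly positive everywhere,
and $\phi\not\ge0$ if some component is negative somewhere. An operator is
\emph{positive} if it preserves $\ge0$, and a matrix is \emph{cooperative} if
its off-diagonal entries are nonnegative. The symbols $\sigma$, $r$ and $s$
stand for spectrum, spectral radius and spectral bound, and
$\av{g}=|\Omega|^{-1}\int_\Omega g\,dx$. For $d=(d_1,\dots,d_n)$, the limit
$d\to0$ means $\max_jd_j\to0$, and $d\to\infty$ means $\min_jd_j\to\infty$.
``Small $d$'' and ``large $d$'' are meant in the same sense.

Section 2 contains the definition of $R_0$ and the two sign tests. The limits
are proved in Section 3, and Section 4 gives an example.

\section{Some preliminaries}

Let the compartments $1,\dots,m$ be the infected ones, and put
$U_s=\{u\in\R^n_+:u_1=\dots=u_m=0\}$. Suppose that \eqref{main} has a steady
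state $u^0(x)\in U_s$ whose last $n-m$ components are positive. It may depend
on $d_{m+1},\dots,d_n$. Define
\[
F(x,u)=\Big(\frac{\partial\mathcal F_i}{\partial u_j}\Big)_{i,j\le m},\qquad
V(x,u)=\Big(\frac{\partial\mathcal V_i}{\partial u_j}\Big)_{i,j\le m},
\]
and
\[
F_d(x)=F(x,u^0(x)),\qquad V_d(x)=V(x,u^0(x)),\qquad B=d_I\Delta-V_d,
\]
where $d_I\Delta=\operatorname{diag}(d_1\Delta,\dots,d_m\Delta)$ and
$d_S\Delta=\operatorname{diag}(d_{m+1}\Delta,\dots,d_n\Delta)$ carry Neumann
conditions. The standing hypotheses of \cite{WangZhao,ChenShi} are these.
\begin{enumerate}
\item[(A1)] All $\mathcal F_i$ and $\mathcal V_i^\pm$ are nonnegative $C^1$
functions on $\oO\times\R^n_+$.
\item[(A2)] $\mathcal V_i^-$ vanishes where $u_i=0$.
\item[(A3)] $\mathcal F_{m+1},\dots,\mathcal F_n$ vanish identically.
\item[(A4)] For $i\le m$, both $\mathcal F_i$ and $\mathcal V_i^+$ vanish on
$\oO\times U_s$.
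\item[(A5)] The matrix $M(x)=\big(\partial_{u_j}(\mathcal F_i-\mathcal V_i)
(x,u^0(x))\big)_{i,j>m}$ is cooperative, and $s(d_S\Delta+M)<0$.
\item[(A6)] The matrix $-V_d(x)$ is cooperative, and $s(B)<0$.
\end{enumerate}
As in \cite{ChenShi}, (A6) will be proved rather than assumed. When it holds,
\[
R_0:=r(-F_dB^{-1})=r(-B^{-1}F_d),
\]
since $r(ST)=r(TS)$ for bounded operators. Conditions (A3) and (A5) serve only
to interpret $R_0$ and play no part below.

As noted in \cite{DW}, the signs of $F$ and $V$ are automatic:
\begin{equation}\label{signs}
F(x,u)\ge0\ \text{ and }\ -V(x,u)\text{ is cooperative, for }
x\in\oO,\ u\in U_s.
\end{equation}
Indeed, let $i,j\le m$ and increase $u_j$ from $0$. The nonnegative functions
$\mathcal F_i$ and $\mathcal V_i^+$ start from $0$ by (A4), so their
derivatives at $u$ are nonnegative. If $i\ne j$, then $\mathcal V_i^-$ remains
$0$ by (A2).

We use two textbook facts about the Neumann Laplacian, with domain
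\[
\mathcal D=\Big\{\phi\in\bigcap_{1<p<\infty}W^{2,p}(\Omega):
\Delta\phi\in C(\oO),\ \partial_\nu\phi=0\text{ on }\partial\Omega\Big\}.
\]
\begin{enumerate}
\item[(N1)] It generates a positive $C_0$-semigroup on $C(\oO)$; in particular
$\mathcal D$ is dense in $C(\oO)$ (see \cite[Chapter 3]{Lunardi} and
\cite[Chapter 7]{Smith}).
\item[(N2)] If $g\in C(\oO)$ and $\av g=0$, then $\Delta\psi=g$ has a solution
$\psi\in\mathcal D$ (the Fredholm alternative).
\end{enumerate}
By \eqref{signs}, $B$ is the sum of $d_I\Delta-kI$ and the bounded positive
operator $kI-V_d$, for a large constant $k$. So $B$, with domain
$\mathcal D^m$, generates a positive $C_0$-semigroup on $X$. Likewise a
cooperative matrix generates a positive semigroup on $\R^m$.

Call the generator $G$ of a positive $C_0$-semigroup \emph{stable} if
$\|e^{tG}\|$ decays exponentially. In that case $s(G)<0$, and
$-G^{-1}=\int_0^\infty e^{tG}dt$ is positive. For a matrix, stability is
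equivalent to $s(G)<0$. Our first lemma applies to $\R^m$ and $X$ alike.

\begin{lemma}\label{test}
Let $E$ be $\R^m$ or $X$, let $G$ generate a positive $C_0$-semigroup on $E$,
and let $Q$ be a bounded positive operator on $E$. For $\mu>0$ and $\phi$ in
the domain of $G$, put $h=-G\phi-\mu^{-1}Q\phi$.
\begin{enumerate}
\item[(i)] If $h\gg0$ and $\phi\gg0$, then $G$ is stable and
$r(-G^{-1}Q)\le\mu$.
\item[(ii)] If $G$ is stable, $h\ge0$ and $\phi\not\ge0$, then
$r(-G^{-1}Q)\ge\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
A positive operator $S$ on $E$ has $\|S\|=\|S\one\|$. Hence, if $\phi\gg0$,
there is a constant $C_\phi$ such that $S\phi\le a\phi$ implies
$\|S\|\le C_\phi a$. In case (i) we have $G\phi\le-h\le-\delta\phi$ for some
$\delta>0$, so
\[
e^{\delta t}e^{tG}\phi-\phi
=\int_0^te^{\delta\tau}e^{\tau G}(G+\delta)\phi\,d\tau\le0 .
\]
Thus $\|e^{tG}\|\le C_\phi e^{-\delta t}$, and $G$ is stable.

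In both cases, then, $K=-\mu^{-1}G^{-1}Q$ is positive and
$\phi-K\phi=-G^{-1}h\ge0$. In case (i) this gives $K^k\phi\le\phi$ and
$\|K^k\|\le C_\phi$ for all $k$, so $r(K)\le1$. In case (ii), $r(K)<1$ would
give $\phi=\sum_{k\ge0}K^k(\phi-K\phi)\ge0$, a contradiction.
\end{proof}

\begin{lemma}\label{matrix}
Let $P,Q$ be $m\times m$ matrices such that $-P$ is cooperative, $s(-P)<0$ and
$Q\ge0$. For $\mu\in(0,\infty)\setminus\sigma(P^{-1}Q)$, let
$w=(P-\mu^{-1}Q)^{-1}\one$. Then $w\gg0$ if $\mu>r(P^{-1}Q)$, and $w\not\ge0$
if $\mu<r(P^{-1}Q)$.
\end{lemma}

\begin{proof}
The matrix $P^{-1}$ is nonnegative and has no zero row. So $w\ge0$ implies
$w=P^{-1}(\one+\mu^{-1}Qw)\gg0$, and therefore either $w\gg0$ or $w\not\ge0$.
By Lemma \ref{test} with $G=-P$ and $h=\one$, the first alternative forces
$r(P^{-1}Q)\le\mu$ and the second forces $r(P^{-1}Q)\ge\mu$.
\end{proof}

\section{The effect of diffusion rates}

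Given $\mu>0$, we apply Lemma \ref{test} with $G=B$ and $Q=F_d$. The function
whose sign has to be checked is then
\begin{equation}\label{hd}
h_d=-d_I\Delta\phi+A_d\phi,\qquad\text{where }A_d=V_d-\mu^{-1}F_d .
\end{equation}

\subsection{Small diffusion rates}

Following \cite{ChenShi}, we assume that the disease-free state has a limit.
\begin{enumerate}
\item[(A7)] As $(d_{m+1},\dots,d_n)\to0$, $u^0$ converges uniformly on $\oO$
to a continuous function $c=(0,\dots,0,c_{m+1},\dots,c_n)$ with
$c_{m+1},\dots,c_n>0$.
\end{enumerate}
Put $F_0(x)=F(x,c(x))$ and $V_0(x)=V(x,c(x))$. Since $F$ and $V$ are uniformly
continuous on compact sets, $F_d\to F_0$ and $V_d\to V_0$ uniformly as
$d\to0$.

\begin{theorem}\label{small}
Suppose that (A1)--(A5) and (A7) hold, and that $s(-V_0(x))<0$ for every
$x\in\oO$. Then (A6) holds for small $d$, and
\[
\lim_{d\to0}R_0=\max_{x\in\oO}\,r\big(V_0(x)^{-1}F_0(x)\big).
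\]
\end{theorem}

\begin{proof}
Let $\rho(x)=r(V_0(x)^{-1}F_0(x))$. This function is continuous, because the
eigenvalues of a matrix depend continuously on its entries. For given $\mu$,
write $A=V_0-\mu^{-1}F_0$, so that $A_d\to A$ uniformly.

{\bf Step 1.} \emph{The upper bound.} Let $\mu>\max\rho$. By Lemma
\ref{matrix}, the continuous function $w(x)=A(x)^{-1}\one$ lies in the set
\[
\{\phi\in X:\ \phi\gg0,\ A\phi\gg0\}.
\]
This set is open, so by (N1) it contains some $\phi\in\mathcal D^m$. For this
fixed $\phi$ we have $h_d\to A\phi\gg0$ uniformly as $d\to0$. By Lemma
\ref{test}(i), $B$ is stable and $R_0\le\mu$ for small $d$. Hence (A6) holds
for small $d$, and $\limsup R_0\le\max\rho$.

{\bf Step 2.} \emph{The lower bound.} Fix $x_0\in\Omega$ with $\rho(x_0)>0$,
and let $\mu\in(0,\rho(x_0))$ lie outside the finite set
$\sigma(V_0(x_0)^{-1}F_0(x_0))$. Put $w=A(x_0)^{-1}\one$ and
$v_i=\min\{w_i,0\}$. Then $v\le0$, and $v\ne0$ by Lemma \ref{matrix}.

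By \eqref{signs}, the off-diagonal entries of $A$ and $A_d$ are nonpositive.
If $v_i=0$, it follows that $(A_dv)_i\ge0$ on $\oO$. If $v_i<0$, then
$v-w\le0$ has $i$-th entry zero, so $(A(x_0)v)_i\ge(A(x_0)w)_i=1$.
Consequently there is a closed ball $U=\{|x-x_0|\le\epsilon\}\subset\Omega$,
independent of $d$, such that for small $d$
\[
(A_dv)_i\ge\tfrac12\quad\text{on }U\text{ whenever }v_i<0 .
\]

Let $q=\epsilon^2-|x-x_0|^2$ and $\eta=(\max\{q,0\})^3$. Then $\eta$ is a
$C^2$ function supported in $U$, so $\eta\in\mathcal D$. Where $q>0$,
\[
\frac{\Delta\eta}{\eta}=\frac{24\epsilon^2}{q^2}-\frac{6(N+4)}{q},
\]
which is bounded below, being a quadratic in $1/q$ with positive leading
coefficient. Thus $\Delta\eta\ge-C\eta$ on $\oO$ for some constant $C$. For
$\phi=\eta v$, formula \eqref{hd} reads
\[
(h_d)_i=d_i|v_i|\,\Delta\eta+\eta\,(A_dv)_i .
\]
This is nonnegative if $v_i=0$, and at least $(\frac12-Cd_i|v_i|)\eta$ if
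$v_i<0$. So $h_d\ge0$ for small $d$, while $\phi\not\ge0$. Since $B$ is stable
by Step 1, Lemma \ref{test}(ii) gives $R_0\ge\mu$.

Letting $\mu$ increase to $\rho(x_0)$, we obtain $\liminf R_0\ge\rho(x_0)$,
an inequality which is trivial if $\rho(x_0)=0$. It therefore holds for all
$x_0\in\Omega$, and by continuity $\liminf R_0\ge\max_{\oO}\rho$.
\end{proof}

\begin{remark}\label{rem}
Theorem \ref{small} contains \cite[Theorem 3.1]{ChenShi}, where the same limit
is written as $\max_xr(-V_0^{-1}F_0)$. Among the hypotheses there are
(A1)--(A5), (A7) and $s(-\underline V)<0$, where
$\underline V_{ij}=\min_{x\in\oO}V_{ij}(x,c(x))$. Now
$-V_0(x)\le-\underline V$, and both matrices are cooperative. Adding a
multiple of the identity and comparing exponential series gives
$0\le e^{-tV_0(x)}\le e^{-t\underline V}$, so $s(-V_0(x))<0$. The other
hypotheses of that theorem, namely the irreducibility of $-V_0(x)+aF_0(x)$ and
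further conditions on the entrywise extrema of $F$ and $V$, are not needed.
\end{remark}

\subsection{Large diffusion rates}

Here the assumption of \cite{ChenShi} on the disease-free state is the
following.
\begin{enumerate}
\item[(A8)] As $(d_{m+1},\dots,d_n)\to\infty$, $u^0$ converges uniformly on
$\oO$ to a constant vector
$\tilde u=(0,\dots,0,\tilde u_{m+1},\dots,\tilde u_n)$ with
$\tilde u_{m+1},\dots,\tilde u_n>0$.
\end{enumerate}
Put $F_\infty(x)=F(x,\tilde u)$ and $V_\infty(x)=V(x,\tilde u)$. As before,
$F_d\to F_\infty$ and $V_d\to V_\infty$ uniformly as $d\to\infty$.

\begin{theorem}\label{large}
Suppose that (A1)--(A5) and (A8) hold, and that $s(-\av{V_\infty})<0$. Then
(A6) holds for large $d$, and
\[
\lim_{d\to\infty}R_0=r\big(\av{V_\infty}^{-1}\av{F_\infty}\big).
\]
\end{theorem}

\begin{proof}
Denote the right-hand side by $\rho$. Let $\mu>0$ lie outside the finite set
$\sigma(\av{V_\infty}^{-1}\av{F_\infty})$, and put
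$A=V_\infty-\mu^{-1}F_\infty$ and $w=\av A^{-1}\one$. The function $Aw-\one$
has mean zero, so by (N2) there is $\psi\in\mathcal D^m$ with
$\Delta\psi=Aw-\one$. Take
\[
\phi=\phi_d=w+\Big(\frac{\psi_1}{d_1},\dots,\frac{\psi_m}{d_m}\Big)^T .
\]
As $d\to\infty$ we have, uniformly on $\oO$,
\[
\phi_d\to w\qquad\text{and}\qquad h_d=\one-Aw+A_d\phi_d\to\one .
\]
By \eqref{signs}, Lemma \ref{matrix} applies to $P=\av{V_\infty}$ and
$Q=\av{F_\infty}$. If $\mu>\rho$, then $w\gg0$, and Lemma \ref{test}(i) shows
that $B$ is stable and $R_0\le\mu$ for large $d$. In particular (A6) holds for
large $d$. If $\mu<\rho$, then $w\not\ge0$, and Lemma \ref{test}(ii) shows
that $R_0\ge\mu$ for large $d$. Letting $\mu$ tend to $\rho$ from above, and
also from below if $\rho>0$, proves the theorem.
\end{proof}

\begin{remark}
Theorem \ref{large} contains \cite[Theorem 3.3]{ChenShi}. That theorem uses
the integrals $\check V=|\Omega|\av{V_\infty}$ and
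$\check F=|\Omega|\av{F_\infty}$, and the factor $|\Omega|$ cancels in
$\check V^{-1}\check F$. Its hypotheses include (A1)--(A5), (A8) and
$s(-\underline V)<0$, now with
$\underline V_{ij}=\min_{x\in\oO}V_{ij}(x,\tilde u)$. Since
$-\av{V_\infty}\le-\underline V$, the comparison in Remark \ref{rem} gives
$s(-\av{V_\infty})<0$. The other hypotheses are not needed, including the
requirement that $r(\check V^{-1}\check F)$ be the only eigenvalue with a
nonnegative eigenvector.
\end{remark}

\section{An application}

We illustrate the theorems with a vector-host model of the type considered in
\cite[Section 4.1]{ChenShi}, but allow the transmission rates to vanish. Let
$I,W$ be the infected hosts and vectors, and $S,Z$ the susceptible ones.
Consider
\[
\begin{cases}
\partial_tI=d_1\Delta I+\beta_1(x)SW-(b+\gamma)I,\\
\partial_tW=d_2\Delta W+\beta_2(x)ZI-\theta W,\\
\partial_tS=d_3\Delta S+b(1-S)+\gamma I-\beta_1(x)SW,\\
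\partial_tZ=d_4\Delta Z+\theta(1-Z)-\beta_2(x)ZI,
\end{cases}
\]
with Neumann conditions, positive constants $b,\gamma,\theta$, and nonnegative
$\beta_1,\beta_2\in C^1(\oO)$. The disease-free state is $(0,0,1,1)$ for every
$d$, so (A7) and (A8) hold. Conditions (A1)--(A5) hold with
$\mathcal F=(\beta_1SW,\beta_2ZI,0,0)$, and
\[
F_d=\begin{pmatrix}0&\beta_1\\ \beta_2&0\end{pmatrix},\qquad
V_d=\begin{pmatrix}b+\gamma&0\\0&\theta\end{pmatrix}.
\]
Theorems \ref{small} and \ref{large} give
\[
\lim_{d\to0}R_0=\max_{x\in\oO}
\sqrt{\frac{\beta_1(x)\beta_2(x)}{\theta(b+\gamma)}},\qquad
\lim_{d\to\infty}R_0=\sqrt{\frac{\av{\beta_1}\av{\beta_2}}{\theta(b+\gamma)}}.
\]
If $\beta_1$ and $\beta_2$ are nonzero with disjoint supports, then
$-V_0(x)+aF_0(x)$ is reducible at every point. The first limit is then zero
and the second is positive, which reverses the order found in the scalar case.

\end{document}
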